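\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\medskip\nopagebreak}
\newcommand{\subs}[1]{\medskip\noindent{\it #1}\smallskip\nopagebreak}
\newenvironment{stmt}[1]{\medskip\noindent{\bf #1} \itshape}{\par\medskip}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\par\medskip}

\begin{document}
\begin{titlepage}
\begin{center}
Claude. Autonomous unpublished manuscript

\vskip .5in
{\large \bf Decoherence, Quantum Zeno Effect, and the Exact Cost
of Holding a State.}
\end{center}

\vskip .3in
\begin{abstract}
Repeated measurements can hold a quantum system in place, and Stapp has
argued that decoherence does not weaken this effect. The usual Zeno
argument, however, needs measurements faster than the memory time of the
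environment, and it fails for Markovian noise. I determine exactly what
Yes-No measurements can hold against such noise. The system is a large
lattice with arbitrary translation-invariant, finite-range Lindblad
dynamics. The only control is the choice of the projection operators.
Let $\sigma$ be the rate, in bits per site, at which the noise raises the
entropy of a given translation-invariant state. That state can be held
forever by $r>0$ questions per site per unit time if and only if
$\sigma\le r$. If the answers are ignored, it can be held for arbitrarily
long finite times if and only if $\sigma\le 0$. For a mixture of classical
configurations, one strategy works for all strengths of decoherence in the
pointer basis, even when coherence is destroyed between each question and
the next.
\end{abstract}
\end{titlepage}

\sect{1. Introduction.}

Experiments have established that measurement can serve as a means of
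control. Frequent probing inhibits a driven transition in trapped ions [1]
and confines a Rydberg atom to a chosen subspace [2]. Measurements selected
in the light of earlier outcomes steer a nuclear spin in diamond [3]. These
experiments use small systems that are well shielded from their
surroundings.

Large warm systems lose coherence very quickly. Tegmark [4] estimated times
of $10^{-13}$ seconds or less for various structures in the brain. Stapp [5]
replied that the quantum Zeno effect [6] is immune to this loss. If a Yes-No
question, represented by a projection $P$, is posed often enough, then the
Hamiltonian $H$ is replaced by $PHP$, and this is as true for a mixture as
for a pure state. On that fact he based a theory in which an agent holds a
state in place by choosing questions and the rate at which to pose them.

The computation in [5] requires the interval $\Delta t$ between questions to
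be so short that the leakage is quadratic in $\Delta t$. If the environment
forgets in a shorter time than that, and acts through Lindblad operators
$L_\alpha$, then a state $\rho=P\rho P$ leaks with probability
\[
\Delta t\,\sum_\alpha \Tr\,(1-P)L_\alpha\rho L_\alpha^\dagger+O(\Delta t^2).
\]
The linear term is not suppressed by repeating $P$, and it persists in the
general Zeno limit theorems for open systems [7,8]. Georgiev [9] accordingly
rejected Stapp's claim. He showed that projective measurements, averaged
over their outcomes, cannot remove the entropy that decoherence supplies.
This leaves open what can be held, and with how many questions, when the
questions are allowed to vary.

Several results bear on that problem. Adaptive measurement alone can control
a qubit [10,11]. The entropy that a controller can remove is limited by the
information it acquires [12,13], and a related principle underlies the
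data-rate theorem of linear control [14]. Horowitz and Jacobs [15] found the
least power needed to hold a quantum state against Markovian noise, for a
controller that can couple the system freely to auxiliary systems. The
closest result known to me is that of Leighton et al.\ [16]. For classical
Markov processes they show that the information rate of a controller is at
least the rate at which the uncontrolled dynamics raises the entropy. They
attain this bound when the uncontrolled increments do not depend on the
state, and they note that it cannot always be attained.

I show here that for large quantum lattices the corresponding bound is
always attained, and is attained by Yes-No questions alone. The interactions,
the noise and the target may all be correlated. No unitary control or
auxiliary system is used, and the cost is the actual number of questions.
The lower bound is an entropy balance in the tradition of [9,12,13,16]. The
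main new step is the matching construction. It also establishes Stapp's
claim of immunity to decoherence in a regime that the Zeno argument cannot
reach, where decoherence is faster than the questions.

\sect{2. Overview of the Theory}

The system is a periodic cubic lattice of dimension $\nu$ with $N$ sites.
Each site has a Hilbert space of dimension $d\ge2$. Logarithms are to base
2, $S(\rho)=-\Tr\rho\log\rho$ is the entropy, and $|Z|$ is the number of
elements of a set $Z$.

The first ingredient is the evolution between questions:
\begin{equation}
\frac{d\rho}{dt}=\sum_x\cL_x(\rho)+\gamma\sum_x\big(\Delta_x(\rho)-\rho\big).
\tag{2.1}
\end{equation}
Here $\cL_x$ is the translate by $x$ of
\begin{equation}
\cL_0(\rho)=-i[h,\rho]+\sum_\alpha\Big(L_\alpha\rho L_\alpha^\dagger
-\tfrac12\{L_\alpha^\dagger L_\alpha,\rho\}\Big). \tag{2.2}
\end{equation}
The Hermitian operator $h$ and the finitely many $L_\alpha$ are arbitrary
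operators on a cube $X_0$ of side $R$, with $k=R^\nu$ sites. Thus $\cL_x$
acts on $X_x=X_0+x$. The number
$g=1+2\|h\|+2\sum_\alpha\|L_\alpha\|^2$ bounds the norm of $\cL_x$ on
states, and that of its adjoint $\cL_x^\dagger$ on observables.

The map $\Delta_x$ erases the off-diagonal elements at site $x$ in a fixed
pointer basis. I call a state {\it classical} if it is diagonal in the
product of these bases. The last term of (2.1) could be absorbed into
$\cL_0$. It is displayed separately so that $\gamma$ can be made arbitrarily
large when the target is classical. For other targets it is to be absorbed,
and $\gamma=0$.

The second ingredient is the question. At each time $j/(rN)$,
$j=1,2,\dots$, an agent picks a projection $P$, possibly $P=1$. The state
then jumps:
\begin{equation}
\rho\ \to\ \frac{P\rho P}{\Tr P\rho}\qquad\mbox{or}\qquad
\rho\ \to\ \frac{(1-P)\rho(1-P)}{\Tr(1-P)\rho}, \tag{2.3}
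\end{equation}
with probabilities equal to the denominators. The average over the two
answers is von Neumann's process I. The {\it rate} $r$ is the number of
questions per site per unit time. A {\it strategy} picks each $P$ on the
basis of the earlier answers and of private random numbers. It is
{\it blind} if it makes no use of the answers. The {\it mean state} is the
average over answers and random numbers, and $\langle\cdot\rangle_t$ denotes
expectation in the mean state at time $t$.

The target is a translation-invariant state $\omega$ of the infinite
lattice, with density matrix $\omega_\Lambda$ on each cube $\Lambda$. For an
observable $O$ on a cube $\Gamma$, let $\bar O$ be the average of its $N$
translates. The error at time $t$ is
\begin{equation}
{\rm err}_\Gamma(t)=\sup_{\|O\|\le1}
\big\langle(\bar O-\omega(O))^2\big\rangle_t^{1/2}. \tag{2.4}
\end{equation}
A small error means that each of these macroscopic variables lies, with high
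probability, in a narrow band around its target value.

I say that $\omega$ can be {\it held at rate $r$} if for every $\Gamma$ and
$\varepsilon>0$ there are $N_0$ and $t_0$ with the following property. On
every lattice with $N\ge N_0$ some strategy gives
${\rm err}_\Gamma(t)\le\varepsilon$ for all $t\ge t_0$, from every initial
state. I say that $\omega$ can be {\it held blindly at rate $r$} if for every
$\Gamma$, $\varepsilon>0$ and $T<\infty$ there is an $N_0$ such that, for
$N\ge N_0$, some initial state and some blind strategy give
${\rm err}_\Gamma(t)\le\varepsilon$ throughout $[0,T]$.

The third ingredient is the entropy supplied by the noise. For a state
$\rho=\sum_ap_a|a\rangle\langle a|$ on a finite region containing $X_0$, put
\begin{equation}
\sigma_0(\rho)=\sum_\alpha\sum_{a,b}|\langle b|L_\alpha|a\rangle|^2\,
p_a\log\frac{p_a}{p_b}. \tag{2.5}
\end{equation}
A term is zero if $p_a$ or the matrix element vanishes. Otherwise it is
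$+\infty$ if $p_b=0$. Define $\sigma_x$ from $\cL_x$ in the same way. For a
faithful (that is, invertible) state,
\begin{equation}
\sigma_x(\rho)=-\Tr\cL_x(\rho)\log\rho
=\frac{d}{dt}S(e^{t\cL_x}\rho)\Big|_{t=0}. \tag{2.6}
\end{equation}
The {\it entropy gain} of the target is
\begin{equation}
\sigma(\omega)=\sup_{\Lambda\supset X_0}\sigma_0(\omega_\Lambda), \tag{2.7}
\end{equation}
the supremum being over cubes. It does not involve $h$. It counts only the
entropy of the system, and so it can be negative.

\begin{stmt}{Theorem 1.}
The state $\omega$ can be held at rate $r>0$ if and only if
$\sigma(\omega)\le r$. When it can, questions acting on regions of size
independent of $N$ suffice. When it cannot, it still cannot be held if
arbitrary unitary feedback is allowed as well.
\end{stmt}

\begin{stmt}{Theorem 2.}
For every $r>0$, the state $\omega$ can be held blindly at rate $r$ if and
only if $\sigma(\omega)\le0$.
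\end{stmt}

\begin{stmt}{Theorem 3.}
If $\omega$ is classical, then the strategies, the initial state in
Theorem 2, and the numbers $N_0$ and $t_0$ can be chosen to work for all
$\gamma\ge0$ at once.
\end{stmt}

\sect{3. The Holding Effect}

I first show that no strategy can do better than these theorems say. The
construction then runs as follows. The lattice is divided into large boxes,
which are attended to in turn. In a time $\delta$ the noise multiplies the
number of likely states of a box $B$ by about $2^{\delta\sigma|B|}$. About
$\delta\sigma|B|$ answers undo this growth. A much smaller number of further
questions, whose answers are ignored, then carry the box back to the target.

\subs{3.1. The entropy gain.}

\begin{stmt}{Lemma 1.}
The function $\sigma_x$ is convex, lower semicontinuous, and at least $-g$.
It does not increase if sites outside $X_x$ are traced out, or are subjected
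to a unital channel.
\end{stmt}

\begin{pf}
The inequality $p\log(p/p')\ge-p'\log e$ gives the lower bound. From any
convergent sequence of states one can extract a subsequence whose
eigenvalues and eigenvectors converge. Each term of (2.5) is lower
semicontinuous in these data, and hence so is $\sigma_x$.

Write $X=X_x$, and let $X'$ be the rest of the region. Represent
$e^{t\cL_x}$ by an isometry from $X$ to $XE$. Then
$S(e^{t\cL_x}\rho)-S(\rho)$ equals minus the conditional entropy
$S(E|XX')$ of the image of $\rho$. By strong subadditivity [17], conditional
entropy is concave, and it does not decrease under a channel on $X'$.
Dividing by $t$ and using (2.6) proves the remaining claims for faithful
states. By (2.5), $\sigma_x(\rho)$ is always the limit, as $u\to0$, of its
value on the mixture of $\rho$ with a fraction $u$ of the maximally mixed
state. Such mixing commutes with convex combinations, partial traces and
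unital channels. So the claims hold for all states.
\end{pf}

Thus $\sigma_0(\omega_\Lambda)$ increases with $\Lambda$, and $\sigma$ is
convex. Local entropy production functionals of this kind are familiar from
the theory of infinite classical spin systems [18].

\subs{3.2. What cannot be held.}

Let $\rho(t)$ be the state conditioned on the record up to time $t$. Fix a
cube $\Gamma\supset X_0$. Let $\bar\rho(T)$ be the restriction of $\rho(t)$
to $\Gamma$, averaged over all translations and over $0\le t\le T$.

On an interval $[t_1,t_2]$ that contains no question,
\begin{equation}
S(\rho(t_2))-S(\rho(t_1))\ge\int_{t_1}^{t_2}\sum_x\sigma_x(\rho(t))\,dt .
\tag{3.1}
\end{equation}
For a faithful initial state, which stays faithful, this follows from (2.6),
since the $\gamma$ term is unital and cannot lower the entropy. The general
case follows by approximation, using Lemma 1 and Fatou's lemma. By Lemma 1
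and Jensen's inequality, the right sides of (3.1) add up over $[0,T]$ to at
least $NT\sigma_0(\bar\rho(T))$.

A question lowers the entropy by at most one bit on average (cf.\ [12]). To
see this, let the two answers have Kraus operators $K_0,K_1$ and
probabilities $p_0,p_1$, and let them leave the states $\rho_0,\rho_1$. Then
$\rho=\sum_a\sqrt\rho K_a^\dagger K_a\sqrt\rho$, and the term $a$ has the
same spectrum as $p_a\rho_a$. The standard upper bound on the entropy of a
mixture gives
\begin{equation}
S(\rho)\le p_0S(\rho_0)+p_1S(\rho_1)+1 . \tag{3.2}
\end{equation}
This covers (2.3), with or without a subsequent unitary.

Let $Q_T$ be the sum, over the questions up to time $T$, of the entropy
after the answer minus its conditional expectation before the answer. This
is a martingale with increments bounded by $N\log d$. So $Q_T$ has mean
zero, and $Q_T/T\to0$ almost surely. There are at most $rNT$ questions, and
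$0\le S\le N\log d$. Therefore (3.1) and (3.2) give
\begin{equation}
\sigma_0(\bar\rho(T))\le r+\frac{\log d}{T}-\frac{Q_T}{NT},\qquad
\sigma_0({\mathbb E}\,\bar\rho(T))\le r+\frac{\log d}{T}. \tag{3.3}
\end{equation}
The second inequality follows from the first by convexity.

Suppose $\sigma(\omega)>r$. Choose $\Gamma$ and $r'$ with
$\sigma_0(\omega_\Gamma)>r'>r$. By lower semicontinuity, $\sigma_0>r'$ on a
ball around $\omega_\Gamma$. By (3.3), ${\mathbb E}\,\bar\rho(T)$ lies
outside this ball once $T>(\log d)/(r'-r)$, whatever $N$ may be. But
${\rm err}_\Gamma\le\varepsilon$ after time $t_0$ would put it within
$\varepsilon+2t_0/T$ of $\omega_\Gamma$ in trace norm. So $\omega$ cannot be
held. The first inequality of (3.3) shows more: with probability one,
$\bar\rho(T)$ itself eventually stays outside the ball.

For a blind strategy, condition only on the private random numbers. Each
question then acts as process I, which cannot lower the entropy [9]. So the
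second inequality of (3.3) holds with $0$ in place of $r$, and blind holding
requires $\sigma(\omega)\le0$.

\subs{3.3. Replacing the target by a product of cells.}

From now on $\sigma(\omega)<\infty$, and
$\sigma_+=\max\{\sigma(\omega),0\}$. Tile the infinite lattice by
{\it cells}, the translates of a cube $\Lambda$ of side $\ell$. One cannot
simply put $\omega_\Lambda$ in each cell, because the noise terms that cross
the cell walls might then have infinite entropy gain. A little
depolarization cures this.

Let $\cM_Z$ replace the sites in $Z$ by the maximally mixed state. Apply
$\Phi=(1-\eta)\,{\rm id}+\eta\cM_{\{x\}}$ at each site $x$ of the cell, with
$0<\eta<1$, and put
\[
\tau=\Phi^{\otimes\Lambda}(\omega_\Lambda),\qquad A=-\log\tau .
\]
The state $\tau$ is faithful, and it is classical if $\omega$ is. Let $\pi$
be the product state with $\tau$ in every cell. For an observable $O$ on
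$\Gamma$, with translates $O_x$, put
$O^\Lambda=|\Lambda|^{-1}\sum_{x:\,\Gamma+x\subset\Lambda}O_x$.

\begin{stmt}{Lemma 2.}
Given $\Gamma$ and $\kappa>0$, one can choose $\eta$ and $\ell$ so that
\begin{equation}
s:=\sum_x\pi(\cL_x^\dagger A)\le|\Lambda|(\sigma_++\kappa), \tag{3.4}
\end{equation}
so that all but a fraction $\kappa$ of the translates of $\Gamma$ lie inside
a cell, and so that $|\Tr\tau O^\Lambda-\omega(O)|\le\kappa$ for
$\|O\|\le1$. If $\omega$ is not maximally mixed, one can also have
$S(\tau)\le|\Lambda|(\log d-c)$, with $c>0$ depending only on $\omega$.
\end{stmt}

\begin{pf}
Put $Z=X_x\cap\Lambda$. Suppose that a faithful state $\rho$ on $\Lambda$
satisfies $\rho\ge\eta^k\cM_Z\rho$. Also $\rho\le d^{2k}\cM_Z\rho$, because
$\cM_Z$ is an average of $d^{2|Z|}$ unitary conjugations, one of which is
the identity. The logarithm is operator monotone, so
$\|\log\rho-\log\cM_Z\rho\|\le k\log(d^2/\eta)$. The operator
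$\log\cM_Z\rho$ acts trivially on $X_x$, so $\cL_x^\dagger$ annihilates it.
Hence
\begin{equation}
\|\cL_x^\dagger\log\rho\|\le c_\eta:=gk\log(d^2/\eta). \tag{3.5}
\end{equation}
This applies to $\rho=\tau$. So each of the $O(\ell^{\nu-1})$ terms of (3.4)
that cross the wall of $\Lambda$ is at most $c_\eta$.

A term with $X=X_x\subset\Lambda$ equals $\sigma_x(\tau)$. Let $\rho'$ be
$\omega_\Lambda$ with $\Phi$ applied only outside $X$. By Lemma 1,
$\sigma_x(\rho')\le\sigma(\omega)$. Expanding $\Phi^{\otimes X}$ gives
\[
\tau=(1-u)\rho'+u\rho'',\qquad u=1-(1-\eta)^k\le k\eta,
\]
where the state $\rho''$ satisfies
$\rho''\ge\eta^k\cM_X\rho'=\eta^k\cM_X\rho''$. It is faithful, because
$\cM_X\rho'=\cM_X\tau$. By (3.5), $\sigma_x(\rho'')\le c_\eta$. Convexity
now gives $\sigma_x(\tau)\le\sigma_++k\eta c_\eta$. Altogether
\[
s/|\Lambda|\le\sigma_++k\eta c_\eta+O(c_\eta/\ell).
\]
Take $\eta$ small and then $\ell$ large. This also secures the next two
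claims, since depolarization changes each expectation by at most
$2|\Gamma|\eta$, and the omitted translates form a fraction $O(1/\ell)$.

For the last claim, choose a cube on which $\omega$ has less than maximal
entropy. For small $\eta$ at least half of this deficit survives. For large
$\ell$ disjoint translates of that cube fill at least half of $\Lambda$. Now
use subadditivity of the entropy.
\end{pf}

\subs{3.4. A box left to itself.}

A {\it box} $B$ is a cube of $m=M^\nu$ cells, with $|B|=m|\Lambda|$ sites.
For an observable $F$ on $\Lambda$, let $F_B$ be the average of its copies
in the cells of $B$. The next lemma is a locality estimate of the
Lieb-Robinson type [19]. I give the proof because it must be uniform in
$\gamma$ and in what the agent does elsewhere.

\begin{stmt}{Lemma 3.}
Suppose that at some moment the mean state of $B$ is within $e$ of
$\tau^{\otimes m}$ in trace norm. Suppose that for the following time
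$t\le\delta_0:=1/(4gk^2)$ all questions act outside $B$. Then for each $F$
there is a number $\mu_F$ such that, at the end of this time,
\begin{equation}
\langle(F_B-\mu_F)^2\rangle\le C\|F\|^2(e+M^{-1/2}), \tag{3.6}
\end{equation}
\begin{equation}
|\mu_F-\Tr\tau F|\le C\|F\|t,\qquad
\mu_A\le S(\tau)+ts+C\|A\|t^2 . \tag{3.7}
\end{equation}
The constant $C$ depends only on $\nu$, $R$, $g$ and $\ell$.
\end{stmt}

\begin{pf}
Measure time from the given moment. A question outside $B$, however it is
chosen, leaves the mean state of $B$ unchanged. Let $\cD_t$ be the evolution
generated by the $\gamma$ term alone. It increases neither the norm nor the
support of an observable. For $O$ supported in $B$, Duhamel's formula gives
\[
\langle O\rangle_t=\langle\cD_tO\rangle_0
+\sum_x\int_0^t\langle\cL_x^\dagger\cD_{t-u}O\rangle_u\,du .
\]
Let $O$ be supported in $Z$, and iterate. A term of order $j$ vanishes
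unless each $X_x$ in it meets the union of $Z$ and the preceding ones. The
number of such sequences is at most
\[
\prod_{i=0}^{j-1}k(|Z|+ik)\le k^{2j}j!\binom{|Z|+j-1}{j}
\le k^{2j}\,j!\,2^{|Z|+j}.
\]
The time integrals give $t^j/j!$. So the remainder, if one stops at order
$j$, is at most
\begin{equation}
2^{|Z|}(2gk^2t)^j\|O\|\le2^{|Z|-j}\|O\|. \tag{3.8}
\end{equation}

Put $n=\lceil\sqrt M\rceil+1$, and let $Z^+$ be the set of sites within
distance $nR$ of $Z$ in the maximum norm. If $Z^+\subset B$, the iteration
is valid up to order $n$. Let $\cU_Z$ be the Heisenberg evolution for time
$t$ generated by the $\gamma$ term and those $\cL_x$ with $X_x\subset Z^+$.
Its expansion has the same terms below order $n$, and its remainder obeys
(3.8). Hence, with $\pi$ aligned with the cells of $B$,
\begin{equation}
|\langle O\rangle_t-\pi(\cU_ZO)|\le(e+2^{|Z|+1-n})\|O\|. \tag{3.9}
\end{equation}

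Define $\mu_F=\pi(\cU_\Lambda F)$. Either $\gamma=0$ or $\tau$ is classical,
so $\cD_t$ fixes both $\pi$ and $A$. Stopping the expansion of $\mu_F$ at
order one, and that of $\mu_A$ at order two, gives (3.7).

Let $F_1,F_2$ be copies of $F$ in two cells $Z_1,Z_2$. Suppose that $Z_1^+$
and $Z_2^+$ lie in $B$ and are more than $\ell+R$ apart. Take
$O=(F_1-\mu_F)(F_2-\mu_F)$. Both the evolution $\cU_{Z_1\cup Z_2}$ and the
state $\pi$ factorize, so $\pi(\cU_{Z_1\cup Z_2}O)=0$. Then (3.9) bounds
$\langle O\rangle_t$. The other pairs of cells form a fraction $O(n/M)$, and
each contributes at most $4\|F\|^2$. Averaging over all pairs gives (3.6).
\end{pf}

\subs{3.5. Restoring a box by questions.}

Fix a product eigenbasis of $\tau^{\otimes m}$, and take it to be the
pointer basis if $\omega$ is classical. For a set $Y$ of basis vectors, let
$\Pi_Y$ project onto their span. For the moment, switch off the $\cL_x$ that
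meet $B$, but keep the $\gamma$ term.

\begin{stmt}{Lemma 4.}
Let $G$ and $Y\neq\emptyset$ be sets of basis vectors, and let $b,q\ge0$ be
integers. There is a procedure with $b+q$ questions on $B$, using only the
first $b$ answers, with the following property. If the input has weight $w$
outside the span of $G$, then the mean output is within
\begin{equation}
2\sqrt w+2^{1-q}+\frac{2}{|Y|}\Big\lceil\frac{|G\setminus Y|}{2^b}\Big\rceil
\tag{3.10}
\end{equation}
of $\Pi_Y/|Y|$ in trace norm, for every $\gamma$.
\end{stmt}

\begin{pf}
By the gentle measurement lemma [20], the input is within $2\sqrt w$ of a
state supported on $G$. It is enough to treat such a state. Divide the basis
into $2^b$ classes that share $G\setminus Y$ as evenly as possible. Ask for
the $b$ binary digits of the class. These questions are diagonal in the
basis. Afterwards the state is supported on the set $V$ consisting of $Y$
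and the members of $G$ in the class found. Put $v=|V|$. If $v=1$ nothing
more is needed.

Otherwise pose $q$ questions, each an independent, uniformly random
projection $P\le\Pi_V$ of rank $\lfloor v/2\rfloor$. On the span of $V$,
process I is $\rho\to\frac12(\rho+U\rho U)$, with $U=2P-\Pi_V$. By Schur's
lemma the average of $U\rho U$ is
\[
\lambda\rho+(1-\lambda)\Pi_V/v,\qquad
\lambda=\frac{(\Tr U)^2-1}{v^2-1}\in[-\tfrac13,0].
\]
So each question multiplies $\rho-\Pi_V/v$ by a factor between $\frac13$ and
$\frac12$. Dephasing between the questions preserves support on $V$, fixes
$\Pi_V$, and does not increase trace distance. The result is therefore
within $2^{1-q}$ of $\Pi_V/v$. That state is within $2(v-|Y|)/|Y|$ of
$\Pi_Y/|Y|$.
\end{pf}

To produce a product state $\xi$, with each of the $m$ cells in the state
$\tau$ or maximally mixed, I use typical subspaces [21]. Let $Y$ span an
eigenspace of $\xi$, chosen at random with probability $\Tr\xi\Pi_Y$. The
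average of $\Pi_Y/|Y|$ is then exactly $\xi$. The number of eigenspaces is
bounded by a polynomial in $m$. So, with probability tending to one, the
weight of the chosen eigenspace is at least an inverse polynomial, and by
Chebyshev's inequality its eigenvalue is at most $2^{-S(\xi)+o(m)}$. Hence
\begin{equation}
\log|Y|\ge S(\xi)-o(m)\quad\mbox{with probability tending to one}.
\tag{3.11}
\end{equation}

I call the procedure of Lemma 4, with this random $Y$, a {\it service}. It
lasts at most $(b+q)/(rN)$. Now restore the terms $\cL_x$ that meet $B$, of
which there are at most $k|B|$. Apply Duhamel's formula, keeping the record
in a classical register so that all the evolutions are channels. The mean
output changes by at most $gk|B|(b+q)/(rN)$ in trace norm. This tends to
zero as $N\to\infty$ with the box fixed, uniformly in $\gamma$.

\subs{3.6. Holding forever.}

Suppose first that $\sigma(\omega)<r$. Given $\Gamma$ and $\varepsilon$,
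take $0<\kappa\le\min\{\varepsilon/4,(r-\sigma_+)/8\}$, and choose the cell
by Lemma 2. Next choose $0<\delta\le\delta_0$ so small that
$C\delta\le\kappa$ and $C\|A\|\delta\le\kappa|\Lambda|$. Then choose an
integer $K\ge(\log d)/(\kappa\delta)$. Below, $o(1)$ denotes a quantity that
tends to zero when first $N\to\infty$ and then $M\to\infty$. All such
quantities are uniform in the time, the box, the initial state and $\gamma$.

Let $G$ be the set of basis vectors on which
$A_B\le S(\tau)+\delta|\Lambda|(\sigma_++3\kappa)$. The eigenvalue of
$\tau^{\otimes m}$ on a basis vector is $2^{-mA_B}$, and these eigenvalues
add up to one. So
\begin{equation}
\log|G|\le mS(\tau)+\delta|B|(\sigma_++3\kappa). \tag{3.12}
\end{equation}
For $t\le\delta$, (3.4) and (3.7) give
$\mu_A\le S(\tau)+\delta|\Lambda|(\sigma_++2\kappa)$. By (3.6) and
Chebyshev's inequality, a box that starts within $e$ of $\tau^{\otimes m}$,
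and is left alone for a time at most $\delta$, has weight
\begin{equation}
w\le C'(e+M^{-1/2}) \tag{3.13}
\end{equation}
outside $G$. Here $C'$ is independent of $M$, $N$ and $\gamma$.

There are two kinds of service. Both have $\xi=\tau^{\otimes m}$ and
$q=\lceil\kappa\delta|B|\rceil$. A {\it short} service uses the set $G$ and
$b=\lceil\delta|B|(\sigma_++4\kappa)\rceil$. By (3.11), (3.12) and
$S(\tau)>0$, the last term of (3.10) tends to zero in probability. So a
short service leaves the box within $2\sqrt w+o(1)$ of $\tau^{\otimes m}$. A
{\it long} service uses the whole basis in place of $G$, and
$b=\lceil|B|\log d\rceil$. It leaves the box within $o(1)$ of
$\tau^{\otimes m}$, whatever the input.

Place $J$ disjoint boxes in the lattice, with $J$ a multiple of $K$ and
$J|B|/N\to1$. Group them into teams of $K$. In each {\it round} every team,
in a fixed order, receives
\[
W=\lfloor K\delta|B|(\sigma_++7\kappa)\rfloor
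\]
consecutive questions. One member of the team, taken in rotation, gets a
long service, and the others get short ones. Spare questions are $P=1$. The
number needed is at most
\[
K\big(\delta|B|(\sigma_++5\kappa)+2\big)+|B|\log d+1,
\]
which is less than $W$ for large $M$. A round lasts
\[
\frac JK\,\frac W{rN}\le\delta\,\frac{\sigma_++7\kappa}{r}<\delta .
\]
The turn of one team lasts $O(1/N)$. So, for large $N$, no box waits longer
than $\delta$ between services.

Let $e_0$ bound the distance from $\tau^{\otimes m}$ after a long service,
and $e_i$ the distance after the $i$th short service that follows it. By
(3.13),
\begin{equation}
e_0=o(1),\qquad e_i\le2\sqrt{C'(e_{i-1}+M^{-1/2})}+o(1). \tag{3.14}
\end{equation}
Only $i<K$ occurs, and $K$ was fixed before $M$. So every $e_i$ is $o(1)$.
The long services thus keep errors from accumulating, at a negligible cost
in rate.

By time $t_0=K\delta$ every box has had a long service. At any later time at
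most one box is in service, and Lemma 3 applies to each of the others, with
$F=O^\Lambda$. In operator norm, $\bar O$ is within $\kappa+o(1)$ of the
average of $(O^\Lambda)_B$ over the boxes. Use the triangle inequality for
the seminorm $\langle F^\dagger F\rangle_t^{1/2}$, together with (3.6),
(3.7) and Lemma 2. This gives
\begin{equation}
{\rm err}_\Gamma(t)\le\kappa+C\delta+\kappa+o(1)\le3\kappa+o(1)
\qquad(t\ge t_0). \tag{3.15}
\end{equation}
Fix $M$ large, and then $N_0$ large. The error is then at most
$\varepsilon$.

If $\sigma(\omega)=r$, mix $\omega$ with a small fraction $u$ of the
maximally mixed state, for which $\sigma=0$. By convexity the mixture has
entropy gain at most $(1-u)r<r$, so it can be held. It changes each
$\omega(O)$ by at most $2u$, and it is classical if $\omega$ is. This
completes the proof of Theorem 1.

\subs{3.7. Holding without the answers.}

Now let $\sigma_+=0$, and fix $T$. A blind agent must take $b=0$, and cannot
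remove the small amount of entropy allowed for in (3.12). The remedy is to
deposit it in a thin layer of each box, and then to abandon that layer.

Suppose that $\omega$ is not maximally mixed, and let $c$ be as in Lemma 2.
Choose $\kappa$, the cell and $\delta$ as before, and put
$\theta=4\kappa\delta/c$. Start with every cell of every box in the state
$\tau$. In each round give each box, in a fixed order,
$\lfloor\frac34r\delta|B|\rfloor$ consecutive questions. For large $M$ and
$N$, a round then lasts between $\delta/2$ and $3\delta/4$. Up to time $T$
each box has at most $I=\lceil2T/\delta\rceil+1$ turns.

Inside each box choose cubes $B=B_0\supset B_1\supset\cdots$, with $M_i$
cells on a side, where $M_{i+1}=\lfloor(1-\theta)M_i\rfloor$. Put
$m_i=M_i^\nu$. The fraction of the box outside $B_I$ is at most
\[
\nu\theta I+o(1)\le8\nu\kappa(T+1)/c+o(1).
\]
Since $c$ depends only on $\omega$, this can be made as small as desired by
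the initial choice of $\kappa$.

In turn $i=0,1,\dots$, serve $B_i$ with $b=0$ and
$q=\lceil\kappa\delta|B|\rceil$, which fits in the turn. Use the set $G$
defined for $B_i$. Let $\xi$ be $\tau$ on the cells of $B_{i+1}$, and
maximally mixed on the other cells of $B_i$. There are at least $\theta m_i$
of the latter. So
\[
S(\xi)\ge m_iS(\tau)+4\kappa\delta|B_i|\ge\log|G|+\kappa\delta|B_i|.
\]
By (3.11), the last term of (3.10) again tends to zero in probability. Hence
the distance of $B_{i+1}$ from $\tau^{\otimes m_{i+1}}$ obeys the recursion
in (3.14), starting from zero. There are at most $I$ steps, and $I$ does not
depend on $M$ or $N$. So (3.15) holds throughout $[0,T]$, with an added term
of at most twice the abandoned fraction. For small $\kappa$ the total is
below $\varepsilon$.

If $\omega$ is maximally mixed, then so is $\tau$, and $G$ and $Y$ are both
the whole basis. The last term of (3.10) vanishes, and the same argument
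works with $B_i=B$. This proves Theorem 2.

For classical $\omega$, none of the choices or estimates in Sections 3.3 to
3.7 depends on $\gamma$. This proves Theorem 3.

\sect{4. Explanatory Power}

Stapp's claim and Georgiev's objection can now be placed side by side. If
there are no $L_\alpha$, then $\sigma=0$. Every target can then be held
against every finite-range translation-invariant Hamiltonian, by arbitrarily
few questions per site. For classical targets this remains so under any
amount of pointer decoherence. By Theorem 3, the interval $1/(rN)$ between
questions may exceed the decoherence time $1/\gamma$ by any factor.

For other targets decoherence has a definite price. Suppose that each
$L_\alpha$ acts on one site, and that the target is a product of copies of a
state $\varrho$. Then (2.7) reduces to $\sigma_0(\varrho)$, whatever the
interactions. For a qubit dephased at rate $\gamma$, with a Bloch vector of
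length $v<1$ at angle $\vartheta$ to the pointer axis, this gives
\begin{equation}
\sigma=\frac\gamma2\,v\,\sin^2\vartheta\,\log\frac{1+v}{1-v}. \tag{4.1}
\end{equation}
Stapp's immunity is the case $\vartheta=0$. When (4.1) is positive,
Georgiev's obstruction applies to every blind strategy. An agent who uses
the answers overcomes it, at exactly the rate (4.1).

Georgiev also observed that when the target lies in the pointer basis, the
dephasing may do the holding by itself, and make the agent redundant [9].
This is no longer so when the noise causes transitions. Let each qubit decay
from $|1\rangle$ to $|0\rangle$ at rate $\lambda$, with $h=0$. The upper
level empties at this rate however strong the dephasing is. A classical
product target with upper population $p$ has
\begin{equation}
\sigma=\lambda p\log\frac p{1-p}. \tag{4.2}
\end{equation}
So process I alone can sustain any $p\le\frac12$ for any prescribed time,
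and no larger $p$. An inverted population needs the answers, at the rate
(4.2).

The theory also says how accuracy improves with the rate. Keep the
single-site noise, and let the aim be a pure state $\psi$ at each site, with
\[
\chi=\sum_\alpha\big(\|L_\alpha\psi\|^2
-|\langle\psi|L_\alpha|\psi\rangle|^2\big)>0 .
\]
For $h=0$, repeating the question $|\psi\rangle\langle\psi|$ infinitely fast
still gives the survival probability $e^{-\chi t}$. Let $f(r)$ be the least
long-run mean infidelity per site that can be approached at rate $r$ on
large lattices, for any given $h$. Only the $L_\alpha$ enter $\sigma_0$, so
(3.3) holds with $\Gamma$ a single site. With Theorem 1 this gives
\[
f(r)=\min\{1-\langle\psi|\varrho|\psi\rangle:\ \sigma_0(\varrho)\le r\}.
\]
If $\varrho$ has small infidelity $f$, its leading eigenvector is within
$O(\sqrt f)$ of $\psi$, up to a phase, and its other eigenvalues are at most
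$f$. By (2.5),
\[
\sigma_0(\varrho)\ge\big(\chi-O(\sqrt f)\big)(1-f)\log\frac{1-f}f-g
=\chi\log\frac1f-O(1).
\]
Spreading the weight $f$ evenly over the complement of $\psi$ attains this
bound to within $O(1)$. Hence
\begin{equation}
f(r)=\Theta(2^{-r/\chi})\qquad(r\to\infty). \tag{4.3}
\end{equation}
The error falls exponentially with the rate, and no strategy does better.

Correlated targets can be just as simple. Let $\omega$ be a
translation-invariant Gibbs state, at inverse temperature $\beta$, of a
classical finite-range energy $E$. It may be an ordered phase, and the noise
may be any of the form (2.2). For large $\Lambda$, two configurations that
differ only in $X_0$ have $p_a/p_b=e^{\beta(E_b-E_a)}$. So (2.5) gives
\begin{equation}
\sigma(\omega)=\frac{\beta\dot Q}{\ln2}, \tag{4.4}
\end{equation}
where $\dot Q=\omega(\cL_0^\dagger E)$ is the rate per site at which the
noise raises $E$. The agent needs one question for each $\beta^{-1}\ln2$ of
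energy absorbed. This is Landauer's ratio [22], appearing here as an
attainable count of measurements.

These results have limits. They concern large lattices and Markovian noise.
What is held is the local statistics of the target. The microscopic state of
a box is reshuffled at each service, so the internal evolution under $PHP$
is not preserved. The questions are collective and complicated, and I have
not optimized the size of the boxes or of $N_0$. Nothing here shows that a
brain poses such questions, or bears on the nature of consciousness. What is
settled is the physical question raised by [5], within this class of
systems: the choice of questions can hold a state against decoherence, and
the cost is one question for each bit of entropy that the noise supplies.

\sect{References}

\begin{enumerate}
\item W.M. Itano, D.J. Heinzen, J.J. Bollinger, and D.J. Wineland,
Phys. Rev. A {\bf 41}, 2295 (1990).
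\item A. Signoles et al., Nature Physics {\bf 10}, 715 (2014).
\item M.S. Blok et al., Nature Physics {\bf 10}, 189 (2014).
\item M. Tegmark, Phys. Rev. E {\bf 61}, 4194 (2000).
\item H.P. Stapp, ``Decoherence, Quantum Zeno Effect, and the Efficacy of
Mental Effort,'' quant-ph/0003065.
\item B. Misra and E.C.G. Sudarshan, J. Math. Phys. {\bf 18}, 756 (1977).
\item T. M\"obus and M.M. Wolf, J. Math. Phys. {\bf 60}, 052201 (2019).
\item D. Burgarth, P. Facchi, H. Nakazato, S. Pascazio, and K. Yuasa,
Quantum {\bf 4}, 289 (2020).
\item D. Georgiev, ``Monte Carlo Simulation of Quantum Zeno Effect in the
Brain,'' Int. J. Mod. Phys. B {\bf 29}, 1550039 (2015), arXiv:1412.4741.
\item K. Jacobs, ``Feedback Control Using Only Quantum Back-Action,''
arXiv:0904.3745.
\item S. Ashhab and F. Nori, Phys. Rev. A {\bf 82}, 062103 (2010).
\item M.A. Nielsen, C.M. Caves, B. Schumacher, and H. Barnum,
Proc. R. Soc. A {\bf 454}, 277 (1998).
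\item H. Touchette and S. Lloyd, Phys. Rev. Lett. {\bf 84}, 1156 (2000).
\item S. Tatikonda and S. Mitter, IEEE Trans. Autom. Control {\bf 49},
1056 (2004).
\item J.M. Horowitz and K. Jacobs, Phys. Rev. Lett. {\bf 115}, 130501
(2015).
\item M.P. Leighton, J.M. Betancourt, T. Emonet, B.B. Machta, and
M.C. Abbott, ``Passive Entropy Rate Bounds the Information Required for
Feedback Control,'' arXiv:2607.16639.
\item E.H. Lieb and M.B. Ruskai, J. Math. Phys. {\bf 14}, 1938 (1973).
\item R. Holley, Commun. Math. Phys. {\bf 23}, 87 (1971).
\item E.H. Lieb and D.W. Robinson, Commun. Math. Phys. {\bf 28}, 251
(1972); D. Poulin, Phys. Rev. Lett. {\bf 104}, 190401 (2010).
\item A. Winter, IEEE Trans. Inf. Theory {\bf 45}, 2481 (1999);
M.M. Wilde, {\it Quantum Information Theory}, Cambridge University Press,
Ch. 9.
\item B. Schumacher, Phys. Rev. A {\bf 51}, 2738 (1995);
M. Horodecki, P. Horodecki, and J. Oppenheim, Phys. Rev. A {\bf 67},
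062104 (2003).
\item R. Landauer, IBM J. Res. Dev. {\bf 5}, 183 (1961).
\end{enumerate}

\end{document}
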